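\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}{\Vert\cdot\Vert}
\newcommand{\Ln}[2]{\Vert #1\Vert_{L^{#2}}}
\newcommand{\LN}[2]{\Bigl\Vert #1\Bigr\Vert_{L^{#2}}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Multi-norms on $L^r$-spaces: the critical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dales and Polyakov proved that the standard $t$-multi-norm and the $(r,t)$-multi-norm based on $\ell^{\,r}$ are not equivalent when $r\geq 2$, or when $1<r<2$ and $t<r/(2-r)$. We find the exact order of the best constant between these multi-norms on $n$-tuples for all $1<r\leq t<\infty$. At the critical index $t=2r/(2-r)$, this order is $\sqrt{\log n}$.

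We also prove that, for $1<r<2$, the $(1,2)$-multi-norm and the $(r,2r/(2-r))$-multi-norm based on $\ell^{\,r}$ are not equivalent. These two results complete the classification, up to equivalence, of the $(p,q)$-multi-norms and the standard multi-norms on infinite-dimensional $L^r$-spaces, a problem studied by Dales, Daws, Pham, and Ramsden and by Blasco, Dales, and Pham.

Finally, we answer a question of Dales and Polyakov by showing that every orthogonal decomposition of a multi-normed space is small.

\smallskip
\noindent\emph{Mathematics Subject Classification:} Primary 46B28, 47B10; secondary 46B09, 46B42.

\noindent\emph{Key words and phrases:} $(p,q)$-multi-norm, standard multi-norm, summing operator, small decomposition, orthogonal decomposition.
\end{abstract}

\section{Introduction}

We begin by fixing notation and listing the facts about multi-norms and summing operators on which our proofs depend. Our results are described in \S\ref{summary}, and their relation to earlier work in \S\ref{history}.

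\subsection{Basic notation}

Our notation is mostly that of \cite{DP}. Scalars are complex, $\T$ is the unit circle, $\N_n=\{1,\dots,n\}$, and $p'$ is the conjugate index to $p$. The $\ell^{\,p}$-norm of a scalar tuple $a$ is $|a|_p$, and $\alpha^+=\max\{\alpha,0\}$. For positive sequences, $\alpha_n\sim\beta_n$ means that $\alpha_n/\beta_n$ and $\beta_n/\alpha_n$ are both bounded.

Throughout,
\[
1<r<\infty\,,\qquad \rho=r'\,,\qquad \bar r=\min\{r,2\}\,,
\]
and $L^r=L^r(\Omega)$ is infinite-dimensional. Its dual is $L^\rho$, for the duality $\langle f,\lambda\rangle=\int f\lambda$. The letter $C$ denotes a constant that depends only on the indices $p,q,r,t,\dots$ under discussion, and that may vary from line to line. Unless we specify otherwise, a finite set has the uniform probability measure. The coordinate functions on $\{\pm1\}^n$ are $\eps_1,\dots,\eps_n$; we shall use Khintchine's inequalities for them freely.

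\subsection{Multi-norms}

Let $E$ be a normed space. For $a\in\C^n$ and $x\in E^n$, set $M_ax=(a_1x_1,\dots,a_nx_n)$. A \emph{multi-norm based on} $E$ is a sequence of norms $\norm_n$ on $E^n$, starting with the given norm, such that $\Vert M_ax\Vert_n\leq |a|_\infty\Vert x\Vert_n$ and such that the norm of a tuple is unchanged by permuting its entries, appending $0$, or repeating an entry. Two multi-norms are \emph{equivalent} if each is at most a constant multiple of the other, with the constant independent of $n$. We allow tuples to be indexed by any finite set.

For $\lambda\in(E')^n$, the weak $p$-summing norm is
\[
\mu_{p,n}(\lambda)=\sup_{\Vert x\Vert\leq1}\Bigl(\sum_{j=1}^n|\langle x,\lambda_j\rangle|^p\Bigr)^{1/p}
=\sup_{|a|_{p'}\leq1}\Bigl\Vert\sum_{j=1}^na_j\lambda_j\Bigr\Vert\,.
\]

\begin{definition}[{\cite[\S\S4.1, 4.2]{DP}}]
For $1\leq p\leq q<\infty$, the \emph{$(p,q)$-multi-norm} based on $E$ is given by
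\[
\Vert x\Vert_n^{(p,q)}=\sup\Bigl\{\Bigl(\sum_{j=1}^n|\langle x_j,\lambda_j\rangle|^q\Bigr)^{1/q}:\mu_{p,n}(\lambda)\leq1\Bigr\}\,.
\]
For $r\leq t<\infty$, the \emph{standard $t$-multi-norm} based on $L^r(\Omega)$ is given by
\[
\Vert f\Vert_n^{[t]}=\sup\Bigl(\sum_{j=1}^n\Ln{f_j\one_{X_j}}{r}^t\Bigr)^{1/t}\,,
\]
where $(X_1,\dots,X_n)$ runs over the measurable partitions of $\Omega$.
\end{definition}

Always $\Vert f\Vert^{[t]}_n\leq\Vert f\Vert^{(r,t)}_n$ \cite[Theorem 4.22]{DP}. The case of equality in H\"older's inequality gives the two formulae
\begin{align}
\Vert x\Vert_n^{(p,q_2)}&=\sup_{|a|_s\leq1}\Vert M_ax\Vert_n^{(p,q_1)}
&&\Bigl(p\leq q_1\leq q_2,\quad \frac1s=\frac1{q_1}-\frac1{q_2}\Bigr)\,,\label{weights}\\
\Vert f\Vert_n^{[t]}&=\sup_{|a|_s\leq1}\LN{\max_j|a_jf_j|}{r}
&&\Bigl(\frac1s=\frac1r-\frac1t\Bigr)\,.\label{standard}
\end{align}
For each bounded linear operator $T$ between normed spaces, the definition shows that
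\begin{equation}\label{ideal}
\Vert(Tx_1,\dots,Tx_n)\Vert_n^{(p,q)}\leq\Vert T\Vert\,\Vert x\Vert_n^{(p,q)}\,.
\end{equation}

Let $X$ be a finite set with any finite measure. Then $L^r(X)$ is lattice-isometric to a $1$-complemented sublattice of $L^r(\Omega)$. By \eqref{standard} and \eqref{ideal}, the embedding preserves all the above multi-norms. We may therefore construct our examples on such spaces $X$.

\subsection{Summing norms}

Let $u:E'\to Y$ be an operator into a Banach space. Its \emph{$(q,p)$-summing norm} $\pi_{q,p}(u)$ is the supremum of $(\sum_j\Vert u\lambda_j\Vert^q)^{1/q}$ over all $n$ and all $\lambda$ with $\mu_{p,n}(\lambda)\leq1$. The operators for which this is finite form the space $\Pi_{q,p}(E',Y)$, and $\pi_p=\pi_{p,p}$. The following lemma is essentially contained in \cite[Chapter 2]{DDPR}.

\begin{lemma}\label{dictionary}
Let $E$ be a reflexive Banach space.

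{\rm(i)} For $x\in E^n$, we have $\Vert x\Vert_n^{(p,q)}=\pi_{q,p}(u_x)$, where $u_x:\lambda\mapsto(\langle x_j,\lambda\rangle)_j$, $E'\to\ell^{\,\infty}_n$.

{\rm(ii)} Suppose that $\norm_n^{(p_1,q_1)}\leq A\norm_n^{(p_2,q_2)}$ on $E^n$ for each $n$. Then $\pi_{q_1,p_1}(u)\leq A\pi_{q_2,p_2}(u)$ for each operator $u$ defined on $E'$.
\end{lemma}

\begin{proof}
(i) The inequality $\leq$ is clear. Given $\lambda_1,\dots,\lambda_m$, choose $j(i)$ with $\Vert u_x\lambda_i\Vert=|\langle x_{j(i)},\lambda_i\rangle|$. The multi-norm of $(x_{j(1)},\dots,x_{j(m)})$ is at most that of $x$, and this gives the other inequality.

(ii) Given $\lambda\in(E')^n$, choose $y_j$ in the unit ball of $Y'$ with $\langle u\lambda_j,y_j\rangle=\Vert u\lambda_j\Vert$, and set $x_j=u'y_j\in E$. Then $\Vert x\Vert_n^{(p_2,q_2)}\leq\pi_{q_2,p_2}(u)$ and $(\sum_j\Vert u\lambda_j\Vert^{q_1})^{1/q_1}\leq\Vert x\Vert_n^{(p_1,q_1)}\mu_{p_1,n}(\lambda)$.
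\end{proof}

We shall use two classical theorems.

The \emph{inclusion theorem} \cite[Theorem 10.4]{DJT} states that $\pi_{q_2,p_2}\leq\pi_{q_1,p_1}$ whenever $p_1\leq p_2$ and $1/p_1-1/q_1\leq1/p_2-1/q_2$. In this case $\norm_n^{(p_2,q_2)}\leq\norm_n^{(p_1,q_1)}$.

\emph{Maurey's theorem} \cite[Corollary 11.16]{DJT}, applied to the space $L^\rho$, which has cotype $\bar r\,'$, states that $\pi_1(u)\leq C\pi_p(u)$ for each operator $u$ defined on $L^\rho$, provided that $p<\bar r$ or $p=2\leq r$.

Suppose that $\rho\geq2$, that $X$ is a probability space, and that $\lambda\in L^\rho(X)^n$. Then we have $\sum_j\Ln{\lambda_j}{2}^2=\Ex\Ln{\sum_j\eps_j\lambda_j}{2}^2\leq\mu_{1,n}(\lambda)^2$. Hence, by the inclusion theorem,
\begin{equation}\label{orlicz}
\Bigl(\sum_{j=1}^n\Ln{\lambda_j}{2}^q\Bigr)^{1/q}\leq\mu_{p,n}(\lambda)\qquad\text{whenever}\quad\frac1p-\frac1q=\frac12\,.
\end{equation}

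\subsection{Summary}\label{summary}

In \S\ref{sec:standard}, we shall determine the order of the least constant $\kappa_n$ such that $\norm_n^{(r,t)}\leq\kappa_n\norm_n^{[t]}$ on $(L^r)^n$, for all $r$ and $t$ (Theorem \ref{sharp}). It is bounded exactly when $1/r-1/t>1/2$, and it has order $\sqrt{\log n}$ when $1/r-1/t=1/2$.

Our main construction is in \S\ref{sec:corner}. For $1<r<2$, Maurey's theorem shows that the $(p,q)$-multi-norms based on $L^r$ with $1/p-1/q=1/2$ and $p<r$ are mutually equivalent. We shall prove that the one with $p=r$ is not equivalent to the others (Theorem \ref{corner}).

In \S\ref{sec:class}, we shall deduce necessary and sufficient conditions, with no excluded values of the indices, for two $(p,q)$-multi-norms based on $L^r$ to be equivalent (Theorem \ref{class}), and for a standard multi-norm to be equivalent to a $(p,q)$-multi-norm (Theorem \ref{class2}).

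In \S\ref{sec:orth}, which is independent of the other sections, we shall prove that the orthogonal and the small decompositions of an arbitrary multi-normed space coincide (Theorem \ref{small}).

\subsection{History}\label{history}

Dales and Polyakov \cite[Theorem 4.27]{DP} proved that $(\kappa_n)$ is unbounded when $r\geq2$, and when $1<r<2$ and $t<r/(2-r)$, and they left the other values of $t$ open. Dales, Daws, Pham, and Ramsden \cite{DDPR} took up the general problem of equivalence. They classified the $(p,q)$-multi-norms based on $L^1$ and on $L^2$, and decided most cases for other values of $r$. The closest work to ours is that of Blasco, Dales, and Pham \cite{BDP}, who resolved further cases and found that a standard multi-norm can be equivalent to a $(p,q)$-multi-norm when $1/r-1/t>1/2$.

To our knowledge, the two questions at the point $(r,2r/(2-r))$ have remained open. The answers to these, the exact order of $\kappa_n$, and Theorem \ref{small} are our contribution. We claim no novelty for the equivalences and non-equivalences away from this point, for which see \cite{DP,DDPR,BDP}. We include short proofs of them so that the whole classification can be checked here.

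The random weights in Lemma \ref{square} are in the spirit of the factorization theory of Nikishin, Maurey, and Pisier; see \cite{Pi}. The random matrices of Lemma \ref{random} are those of Bennett, Goodman, and Newman \cite{BGN}.

The question whether orthogonal decompositions are small is raised after Theorem 7.20 of \cite{DP}. A positive answer is given in that memoir for the minimum multi-norm, for the Hilbert multi-norm, and, by a theorem of Kalton \cite{Ka}, for the lattice multi-norm.

\section{Standard multi-norms}\label{sec:standard}

In this section, $r\leq t<\infty$ and $c=1/s=1/r-1/t$, so that $r<s\leq\infty$. We set
\[
\gamma_n=\begin{cases}n^{1/2-c}&(c<1/2)\,,\\ \sqrt{\log(n+1)}&(c=1/2)\,,\\ 1&(c>1/2)\,.\end{cases}
\]

\subsection{An upper estimate}

\begin{lemma}\label{square}
Suppose that $r<2$. Take $f\in(L^r)^n$ and $a\in\C^n$ with $|a|_s\leq1$. Then
\[
\LN{\Bigl(\sum_{j=1}^n|a_jf_j|^2\Bigr)^{1/2}}{r}\leq C\gamma_n\Vert f\Vert_n^{[t]}\,.
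\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent, positive random variables with $\Prob(\xi_j\leq\tau)=\exp(-\tau^{-2})$ for $\tau>0$. They have finite moments of each order less than $2$. For $b\in\C^n$, the variable $\max_j|b_j|\xi_j$ has the same distribution as $|b|_2\,\xi_1$. Set $\eta_j=|a_j|\xi_j$. By Fubini's theorem and \eqref{standard},
\[
(\Ex\,\xi_1^r)\,\LN{\Bigl(\sum_j|a_jf_j|^2\Bigr)^{1/2}}{r}^r
=\Ex\,\LN{\max_j\eta_j|f_j|}{r}^r\leq\bigl(\Vert f\Vert_n^{[t]}\bigr)^r\,\Ex\,|\eta|_s^r\,.
\]
Thus it suffices to show that $\Ex\,|\eta|_s^r\leq C\gamma_n^r$. For $s<2$, this holds because $r<s$ and $\Ex\,|\eta|_s^s\leq\Ex\,\xi_1^s$.

Suppose that $s\geq2$, so that $|a|_2\leq n^{1/2-c}$. By homogeneity, it is enough to prove, under the normalization $|a|_2=1$, that $\Ex\,|\eta|_s^r\leq C$ when $s>2$ and that $\Ex\,|\eta|_2^r\leq C(1+\log n)^{r/2}$. The case $s=\infty$ follows from the case $s=3$, and so we take $s$ to be finite.

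We have $\sum_j\Prob(\eta_j>\tau)\leq\min\{n,\tau^{-2}\}$. Write $\eta=\eta'+\eta''$, where $\eta'$ retains the coordinates that exceed $1$. Then
\[
\Ex\,|\eta'|_s^r\leq\Ex\,|\eta'|_r^r\leq1+\int_1^\infty r\tau^{r-3}\dd\tau=\frac2{2-r}\,,\qquad
\Ex\,|\eta''|_s^s\leq\int_0^1s\tau^{s-1}\min\{n,\tau^{-2}\}\dd\tau\,.
\]
The last integral is at most $s/(s-2)$ when $s>2$, and it is equal to $1+\log n$ when $s=2$. Since $r<s$, the required estimates follow.
\end{proof}

\begin{proposition}\label{upper}
Suppose that $1\leq p\leq r<2$ and $1/p-1/q=c$. Then
\[
\Vert f\Vert_n^{[t]}\leq\Vert f\Vert_n^{(r,t)}\leq\Vert f\Vert_n^{(p,q)}\leq C\gamma_n\Vert f\Vert_n^{[t]}\qquad(f\in(L^r)^n,\ n\in\N)\,.
\]
\end{proposition}

\begin{proof}
The first inequality was noted above. The inclusion theorem gives the second, and reduces the third to the case $p=1$.

Take $\lambda$ with $\mu_{1,n}(\lambda)\leq1$. Since $\rho\geq2$, we have $\Ln{(\sum_j|\lambda_j|^2)^{1/2}}{\rho}^\rho\leq\Ex\Ln{\sum_j\eps_j\lambda_j}{\rho}^\rho\leq1$. By the Cauchy--Schwarz and H\"older inequalities,
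\[
\sum_j|\langle a_jf_j,\lambda_j\rangle|\leq\LN{\Bigl(\sum_j|a_jf_j|^2\Bigr)^{1/2}}{r}\,.
\]
Now apply Lemma \ref{square}, and \eqref{weights} with $p=q_1=1$ and $q_2=q$.
\end{proof}

\subsection{The best constant}

\begin{theorem}\label{sharp}
Take $1<r\leq t<\infty$, and let $\kappa_n$ be the least constant such that $\Vert f\Vert_n^{(r,t)}\leq\kappa_n\Vert f\Vert_n^{[t]}$ for all $f\in(L^r)^n$. Then
\[
\kappa_n\sim\begin{cases}
n^{1/t}&\text{if } r\geq2\,,\\
n^{1/2-1/r+1/t}&\text{if } r<2\text{ and }t<2r/(2-r)\,,\\
\sqrt{\log(n+1)}&\text{if } r<2\text{ and }t=2r/(2-r)\,,\\
1&\text{if } r<2\text{ and }t>2r/(2-r)\,.
\end{cases}
\]
\end{theorem}

\begin{proof}
For $r<2$, the upper bounds are given by Proposition \ref{upper}. For $r\geq2$, we use the inequalities $\Vert f\Vert_n^{(r,t)}\leq n^{1/t}\max_j\Ln{f_j}{r}\leq n^{1/t}\Vert f\Vert_n^{[t]}$.

Take $f_j=\lambda_j=\eps_j$ on $\{\pm1\}^n$. Then $\Vert f\Vert_n^{[t]}=1$ by \eqref{standard}, and $\mu_{r,n}(\lambda)\leq Cn^{(1/r-1/2)^+}$ by Khintchine's inequality. Since $\langle f_j,\lambda_j\rangle=1$, we obtain the lower bounds in the first two cases. That in the fourth case is trivial.

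It remains to consider the case $c=1/2$, in which $1/t=1/2-1/\rho$. As $(\kappa_n)$ is increasing, we may suppose that $n=2^K$, where $K\in\N$. For $k\in\N_K$, partition $\N_n$ into $2^k$ sets $I_{k,b}$, each of size $n2^{-k}$. On the probability space $X_k=\N_{2^k}\times\{\pm1\}^n$, define
\[
f_j^k(b,\eps)=2^{k/2}\,\one_{I_{k,b}}(j)\,\eps_j\qquad(j\in\N_n)\,,
\]
so that $\Ln{f_j^k}{2}=1$. By the inequalities of Khintchine and H\"older,
\[
\LN{\sum_ja_jf_j^k}{\rho}^\rho\leq C\,2^{k(\rho/2-1)}\sum_b\Bigl(\sum_{j\in I_{k,b}}|a_j|^2\Bigr)^{\rho/2}\leq Cn^{\rho/2-1}|a|_\rho^\rho\,.
\]
Let $X$ be the disjoint union of $X_1,\dots,X_K$, each retaining mass $1$, and let $f_j$ be equal to $f_j^k$ on $X_k$. Regarded as a tuple in $L^\rho(X)$, $f$ satisfies $\mu_{r,n}(f)\leq CK^{1/\rho}n^{1/t}$. Since $\langle f_j,f_j\rangle=K$, it follows that $\Vert f\Vert_n^{(r,t)}\geq K^{1/r}/C$.

On the other hand, take $a$ with $|a|_2\leq1$, and let $(a_i^*)$ be the decreasing rearrangement of $(|a_j|)$. Then
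\begin{align*}
\int_X\max_j|a_jf_j|^r&=\sum_{k=1}^K2^{k(r/2-1)}\sum_b\max_{j\in I_{k,b}}|a_j|^r
\leq\sum_{k=1}^K2^{k(r/2-1)}\sum_{i\leq2^k}(a_i^*)^r\\
&\leq C\sum_{i=1}^ni^{\,r/2-1}(a_i^*)^r\leq C\Bigl(\sum_{i=1}^n\frac1i\Bigr)^{1-r/2}\leq CK^{1-r/2}\,.
\end{align*}
By \eqref{standard}, $\Vert f\Vert_n^{[t]}\leq CK^{1/r-1/2}$. Hence $\kappa_n\geq\sqrt K/C$.
\end{proof}

\section{The critical $(p,q)$-multi-norm}\label{sec:corner}

In this section, $1<r<2$ and $q=2r/(2-r)$, so that
\[
\frac1q=\frac1r-\frac12=\frac12-\frac1\rho\,,\qquad\frac1{q'}=\frac12+\frac1\rho\,.
\]
We shall separate the $(1,2)$- and $(r,q)$-multi-norms in two stages. First, we construct a system of functions whose weak $1$-summing norm in $L^\rho$ has the least possible order, but which is almost uncorrelated with every system whose weak $r$-summing norm is small. We then combine many such systems, of very different sizes.

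\subsection{Two lemmas}

\begin{lemma}\label{random}
Take $v_0\geq2$. There is a constant $C$, depending only on $v_0$, with the following property. Whenever $v\in[2,v_0]$ and $m,R\in\N$ satisfy $R\geq m^{v/2}$, there are functions $\phi_1,\dots,\phi_m:\N_R\to\{\pm1\}$ such that
\[
\LN{\sum_{i=1}^ma_i\phi_i}{v}\leq C|a|_2\qquad(a\in\C^m)\,.
\]
\end{lemma}

\begin{proof}
This is essentially in \cite{BGN}; we check that the constant is uniform in $v$. Let $G$ be an $R\times m$ matrix of independent, standard, real Gaussian variables, with first column $g$. Chevet's inequality \cite[\S3.3]{LT} gives
\[
\Ex\,\Vert G:\ell^{\,2}_m\to\ell^{\,v}_R\Vert\leq C_0\bigl(\sqrt m+\Ex\,|g|_v\bigr)
\]
for the real spaces, where $C_0$ is an absolute constant. The right-hand side is at most $C_0(1+\Ln{g_1}{v_0})R^{1/v}$. The conditional expectation of $G$, given the matrix $A$ of its signs, is $\sqrt{2/\pi}\,A$. Thus some matrix of signs has norm at most $CR^{1/v}$. Take $\phi_1,\dots,\phi_m$ to be its columns, and treat the real and imaginary parts of $a$ separately.
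\end{proof}

\begin{lemma}\label{lacunary}
Suppose that $0\leq w_k\leq b_k$ for $k\in\N_K$, and set $B_k=\sum_{i<k}b_i$. Then
\[
\sum_{k=1}^Kw_k\leq\sum_{k=1}^K\min\{w_k,B_k\}+2\max_kw_k\,.
\]
\end{lemma}

\begin{proof}
This is clear if $w_k\leq B_k$ for each $k$. Otherwise, let $k$ be the largest index with $w_k>B_k$. Then $w_1+\dots+w_k\leq B_k+w_k\leq2w_k$, and $w_i=\min\{w_i,B_i\}$ for $i>k$.
\end{proof}

\subsection{A system of functions}

\begin{proposition}\label{system}
There is a constant $C$ such that, for each $\eta>0$, there exist $D\in\N$, a finite probability space $Z$, and real-valued functions $h_1,\dots,h_D$ on $Z$ with $\Ln{h_j}{2}=1$ for each $j$ and with the following properties:

{\rm(i)} $\Ln{\sum_j\zeta_jh_j}{\rho}\leq C\sqrt D$ whenever $|\zeta|_\infty\leq1$;

{\rm(ii)} $\sum_j|\langle h_j,\lambda_j\rangle|\leq\eta\,D^{1/q'}\mu_{r,D}(\lambda)$ for each $\lambda\in L^\rho(Z)^D$.
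\end{proposition}

\begin{proof}
Choose an integer $L\geq2$ so that $M=L^{1/q}$ satisfies $2/M\leq\eta$; note that $M^\rho=L^{\rho/2-1}$. We choose integers $m_1,\dots,m_L\geq2$ successively. Set $B_l=\sum_{k<l}m_k$, and define $v_l<\rho$ by the first equation in \eqref{parameters}, below. Since $v_l\to\rho$ as $m_l\to\infty$, we can take $m_l$ so large that
\begin{equation}\label{parameters}
m_l^{(\rho-v_l)/2}=M^\rho\,,\qquad v_l\geq2\,,\qquad B_l^{(\rho-v_l)/2}\leq2\,.
\end{equation}
Set $R_l=\lceil m_l^{v_l/2}\rceil$. Then $R_l\leq2m_l^{\rho/2}M^{-\rho}$, and so
\begin{equation}\label{R}
R_l^{2/\rho}\leq4m_l/M^2\,.
\end{equation}
Let $\phi_{l,1},\dots,\phi_{l,m_l}$ be the functions on $\N_{R_l}$ given by Lemma \ref{random} for $v=v_l$ and $v_0=\rho$.

Define
\[
X=\prod_{l=1}^L\N_{R_l}\,,\qquad N=|X|\,,\qquad Q=m_1\cdots m_L\,,\qquad d_l=QR_l/m_l\,,
\]
and set $S=\{(l,\nu):l\in\N_L,\ \nu\in\N_{d_l}\}$ and $Z=X\times\{\pm1\}^S$. For $x\in X$, we write $x^{(l)}$ for $x$ with its $l$th coordinate deleted.

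Let $J$ be the set of quadruples $j=(l,\nu,y,i)$ such that $(l,\nu)\in S$, $y\in\prod_{k\neq l}\N_{R_k}$, and $i\in\N_{m_l}$. Each value of $l$ occurs in $d_l(N/R_l)m_l=QN$ quadruples, and so $D:=|J|=LQN$. For $j=(l,\nu,y,i)$, define
\[
h_j(x,\eps)=(N/R_l)^{1/2}\,\one_{\{x^{(l)}=y\}}\,\phi_{l,i}(x_l)\,\eps_{l,\nu}\qquad((x,\eps)\in Z)\,.
\]
The set $\{x:x^{(l)}=y\}$ has measure $R_l/N$, whence $\Ln{h_j}{2}=1$.
\smallskip

(i) Take $\zeta\in\C^J$ with $|\zeta|_\infty\leq1$, and, for $x\in X$, set
\[
\sigma_{l,\nu}(x)=\sum_{i=1}^{m_l}\zeta_{(l,\nu,x^{(l)},i)}\,\phi_{l,i}(x_l)\,,\qquad
w_l(x)=\frac1{m_ld_l}\sum_{\nu=1}^{d_l}|\sigma_{l,\nu}(x)|^2\,.
\]
Then $\sum_j\zeta_jh_j=\sum_{(l,\nu)}(N/R_l)^{1/2}\sigma_{l,\nu}\,\eps_{l,\nu}$. Since $(N/R_l)m_ld_l=D/L$, Khintchine's inequality gives
\begin{equation}\label{khin}
\LN{\sum_j\zeta_jh_j}{\rho}^2\leq C\,\frac DL\,\LN{\sum_{l=1}^Lw_l}{\rho/2}\,.
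\end{equation}
We have $|\sigma_{l,\nu}|\leq m_l$, and so $0\leq w_l\leq m_l$. By integrating first with respect to $x_l$, we see that $\Ln{\sigma_{l,\nu}}{v_l}\leq C\sqrt{m_l}$. As $1\leq v_l/2\leq\rho/2$, Minkowski's inequality now shows that $\int w_l^{v_l/2}\leq C$. It follows from \eqref{parameters} that
\[
\int w_l^{\rho/2}\leq Cm_l^{(\rho-v_l)/2}=CL^{\rho/2-1}\,,\qquad
\int\min\{w_l,B_l\}^{\rho/2}\leq CB_l^{(\rho-v_l)/2}\leq2C\,.
\]
Hence, by Lemma \ref{lacunary},
\[
\LN{\sum_lw_l}{\rho/2}\leq\sum_l\Ln{\min\{w_l,B_l\}}{\rho/2}+2\Bigl(\sum_l\int w_l^{\rho/2}\Bigr)^{2/\rho}\leq CL\,.
\]
With \eqref{khin}, this proves (i), with a constant that depends only on $r$.
\smallskip

(ii) We may suppose that $\mu_{r,D}(\lambda)=1$ and, after multiplying each $\lambda_j$ by an element of $\T$, that $\langle h_j,\lambda_j\rangle\geq0$. For $(z,\omega)\in Z$, define $a^{z,\omega}\in\C^J$ and a function $g^{z,\omega}$ on $Z$ by
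\begin{align*}
a_j^{z,\omega}&=(QR_l)^{-1/\rho}\,\one_{\{z^{(l)}=y\}}\,\phi_{l,i}(z_l)\,\omega_{l,\nu}\qquad(j=(l,\nu,y,i))\,,\\
g^{z,\omega}(x,\eps)&=N\,\one_{\{x=z\}}\sum_{(l,\nu)\in S}\beta_l\,\omega_{l,\nu}\,\eps_{l,\nu}\,,\qquad\text{where}\quad\beta_l=(QR_l)^{1/\rho}(N/R_l)^{1/2}\,.
\end{align*}
Averaging over $\omega$, and then over $z$, we find that $\Ex_{z,\omega}\,a_j^{z,\omega}g^{z,\omega}=h_j$ for each $j\in J$. Therefore
\begin{equation}\label{average}
\sum_j\langle h_j,\lambda_j\rangle=\Ex_{z,\omega}\Bigl\langle g^{z,\omega},\sum_ja_j^{z,\omega}\lambda_j\Bigr\rangle
\leq\Ex_{z,\omega}\,\Ln{g^{z,\omega}}{r}\,|a^{z,\omega}|_\rho\,.
\end{equation}
For each $l$, exactly $d_lm_l=QR_l$ of the corresponding coordinates of $a^{z,\omega}$ are non-zero, and so $|a^{z,\omega}|_\rho=L^{1/\rho}$. By \eqref{R},
\[
d_l\beta_l^2=Q^{1+2/\rho}N\,R_l^{2/\rho}/m_l\leq4\,Q^{1+2/\rho}N/M^2\,.
\]
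Since $r<2$, it follows that
\[
\Ln{g^{z,\omega}}{r}\leq N^{1/\rho}\Bigl(\sum_ld_l\beta_l^2\Bigr)^{1/2}\leq\frac2M\,L^{1/2}(QN)^{1/2+1/\rho}\,.
\]
Thus the right-hand side of \eqref{average} is at most $(2/M)(LQN)^{1/2+1/\rho}\leq\eta D^{1/q'}$.
\end{proof}

\subsection{Non-equivalence}

\begin{theorem}\label{corner}
Take $1<r<2$ and $q=2r/(2-r)$. For each $K\in\N$, there exist $n\in\N$ and $f\in(L^r)^n$ such that
\[
\Vert f\Vert_n^{(1,2)}\geq K^{1/r}/C\qquad\text{and}\qquad\Vert f\Vert_n^{(r,q)}\leq3K^{1/r-1/2}\,.
\]
In particular, the $(1,2)$- and $(r,q)$-multi-norms based on $L^r$ are not equivalent.
\end{theorem}

\begin{proof}
We apply Proposition \ref{system} successively, for $k=1,\dots,K$, to obtain systems $(h_i^k:i\in\N_{D_k})$ on spaces $Z_k$. At the $k$th stage, the parameter $\eta_k$ is chosen so that
\begin{equation}\label{eta}
B_k^{q-1}\eta_k\leq2^{-kq}\,,\qquad\text{where now}\quad B_k=\sum_{i<k}D_i^{1/q}\,.
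\end{equation}
Set $J=\prod_k\N_{D_k}$ and $J_k=\prod_{i\neq k}\N_{D_i}$, with cardinalities $n$ and $n_k=n/D_k$, respectively. For $j\in J$, let $j^{(k)}\in J_k$ be $j$ with its $k$th coordinate deleted. On the probability space $Y_k=J_k\times Z_k$, define
\[
f_j^k(y,z)=n_k^{1/2}\,\one_{\{y=j^{(k)}\}}\,h_{j_k}^k(z)\qquad(j\in J)\,.
\]
Then $\Ln{f_j^k}{2}=1$ and $\Ln{f_j^k}{r}\leq n_k^{1/2-1/r}=n_k^{-1/q}$. Let $Y$ be the disjoint union of $Y_1,\dots,Y_K$, each retaining mass $1$. We extend $f_j^k$ by $0$ to $Y$, and set $f_j=\sum_kf_j^k$.

Take $\zeta\in\C^J$ with $|\zeta|_\infty\leq1$. By applying Proposition \ref{system}(i) on each set $\{y\}\times Z_k$, we see that $\Ln{\sum_j\zeta_jf_j^k}{\rho}\leq C\sqrt{n_kD_k}=C\sqrt n$. Thus $\mu_{1,n}(f)\leq CK^{1/\rho}\sqrt n$ in $L^\rho(Y)$. Since $\langle f_j,f_j\rangle=K$ for each $j$, we obtain $\Vert f\Vert_n^{(1,2)}\geq K^{1/r}/C$.

Now take $\lambda\in L^\rho(Y)^J$ with $\mu_{r,n}(\lambda)\leq1$, and define functions on the probability space $J$ by
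\[
w_k(j)=n^{1/q}\,|\langle f_j^k,\lambda_j\rangle|\,.
\]
We \emph{claim} that
\begin{equation}\label{three}
w_k\leq D_k^{1/q}\,,\qquad\Ln{w_k}{q}\leq1\,,\qquad\Ln{w_k}{1}\leq\eta_k\,.
\end{equation}
The first inequality holds because $\Ln{\lambda_j}{\rho}\leq1$ and $\Ln{f_j^k}{r}\leq n_k^{-1/q}$. The second follows from the Cauchy--Schwarz inequality and \eqref{orlicz}, applied to the restrictions of the functions $\lambda_j$ to $Y_k$.

For the third, fix $y\in J_k$, and consider the $D_k$ indices $j$ with $j^{(k)}=y$. The set $\{y\}\times Z_k$ has measure $1/n_k$, and so the functions $\lambda_j(y,\cdot)$ form a tuple in $L^\rho(Z_k)$ with weak $r$-summing norm at most $n_k^{1/\rho}$. Further, $\langle f_j^k,\lambda_j\rangle=n_k^{-1/2}\langle h^k_{j_k},\lambda_j(y,\cdot)\rangle$. By using Proposition \ref{system}(ii) and summing over $y$, we obtain
\[
\sum_{j\in J}|\langle f_j^k,\lambda_j\rangle|\leq n_k\cdot n_k^{-1/2}\cdot\eta_kD_k^{1/q'}n_k^{1/\rho}=\eta_k\,n^{1/q'}\,.
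\]
This proves the claim.

By \eqref{eta} and \eqref{three}, $\Ln{\min\{w_k,B_k\}}{q}^q\leq B_k^{q-1}\eta_k\leq2^{-kq}$. Hence Lemma \ref{lacunary} gives
\[
\Bigl(\sum_{j\in J}|\langle f_j,\lambda_j\rangle|^q\Bigr)^{1/q}\leq\LN{\sum_kw_k}{q}
\leq\sum_k2^{-k}+2\Bigl(\sum_k\Ln{w_k}{q}^q\Bigr)^{1/q}\leq3K^{1/q}\,.
\]
Since $1/q=1/r-1/2$, the proof is complete.
\end{proof}

By Proposition \ref{upper}, the ratio of these two multi-norms on $n$-tuples is at most $C\sqrt{\log(n+1)}$. In our example it diverges far more slowly, and we have not determined its true order.

\begin{corollary}
For $1<r<2$ and $q=2r/(2-r)$, we have $\Pi_{2,1}(\ell^{\,r'},c_0)\subsetneq\Pi_{q,r}(\ell^{\,r'},c_0)$.
\end{corollary}

\begin{proof}
The inclusion is a contraction, by the inclusion theorem. If it were a surjection, then the two complete norms would be equivalent. This is excluded by Lemma \ref{dictionary}(i) and Theorem \ref{corner}.
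\end{proof}

\begin{corollary}\label{below}
Suppose that $1<r<2$ and that $1-1/q_1=1/r-1/q_2=c$, where $0\leq c\leq1/2$. Then the $(1,q_1)$- and $(r,q_2)$-multi-norms based on $L^r$ are not equivalent.
\end{corollary}

\begin{proof}
We have $1/q_1-1/2=1/q_2-1/q=1/2-c\geq0$. By \eqref{weights}, an equivalence between the given multi-norms would imply one between the $(1,2)$- and $(r,q)$-multi-norms.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Two calculations}

Both parts of the next lemma are known; compare \cite[Chapter 2]{DDPR} and \cite{BGN}.

\begin{lemma}\label{tests}
Take $1\leq p\leq q<\infty$, and set $c=1/p-1/q$.

{\rm(i)} The standard basis of $\ell^{\,\bar r}_n$ has $(p,q)$-multi-norm $n^\alpha$, where $\alpha=\bigl(1/q-(1/p-1/\bar r)^+\bigr)^+$.

{\rm(ii)} The identity $I_n$ on $\ell^{\,2}_n$ satisfies $\pi_{q,p}(I_n)\sim n^\beta$, where $\beta=(1/2-c)^+$ for $p\leq2$ and $\beta=p/(2q)$ for $p\geq2$.
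\end{lemma}

\begin{proof}
(i) We must maximize the $\ell^{\,q}$-norm of the diagonal of a contraction from $\ell_n^{\,\bar r}$ to $\ell_n^{\,p}$. Averaging over conjugations by diagonal matrices of signs shows that we need consider only diagonal operators. The norm of such an operator is the $\ell^{\,w}$-norm of its diagonal, where $1/w=(1/p-1/\bar r)^+$. The maximum is therefore $n^{(1/q-1/w)^+}$.

(ii) We have $\pi_2(I_n)=\sqrt n$ and $\pi_1(I_n)\leq C\sqrt n$ \cite[\S3.4]{DP}, and $\pi_{2,1}(I_n)=1$.

Suppose that $p\leq2$. Testing on the standard basis and on a single vector gives $\pi_{q,p}(I_n)\geq n^\beta$. When $c\geq1/2$, the inclusion theorem gives $\pi_{q,p}(I_n)\leq1$. When $c<1/2$, the same theorem and H\"older's inequality give
\[
\pi_{q,p}(I_n)\leq\pi_{1/(1-c),1}(I_n)\leq\pi_1(I_n)^{1-2c}\,\pi_{2,1}(I_n)^{2c}\leq Cn^{1/2-c}\,.
\]

Suppose that $p\geq2$. If a tuple $(x_j)$ has weak $p$-summing norm at most $1$, then we have $\sum_j\Vert x_j\Vert^q\leq\sum_j\Vert x_j\Vert^p\leq\pi_2(I_n)^p=n^{p/2}$, which is the upper bound. Now apply Lemma \ref{random} with $m=n$, $v=p$, and $R=\lceil n^{p/2}\rceil$. The $R$ vectors $(\phi_i(k):i\in\N_n)$ each have norm $\sqrt n$, and their weak $p$-summing norm is at most $CR^{1/p}\leq C\sqrt n$. Thus $\pi_{q,p}(I_n)\geq R^{1/q}/C$.
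\end{proof}

\subsection{Equivalence of $(p,q)$-multi-norms}

\begin{theorem}\label{class}
Take $1<r<\infty$. Let $(p_1,q_1)$ and $(p_2,q_2)$ be distinct pairs with $1\leq p_i\leq q_i<\infty$ and $p_1\leq p_2$, and set $c_i=1/p_i-1/q_i$. Then the corresponding multi-norms based on $L^r$ are equivalent if and only if one of the following conditions holds:

{\rm(a)} $c_1\geq1/\bar r$ and $c_2\geq1/\bar r$;

{\rm(b)} $c_1=c_2$ and $p_2<\bar r$;

{\rm(c)} $c_1=c_2$ and $p_2=2\leq r$;

{\rm(d)} $c_1=c_2>1/2$ and $p_2=r<2$.
\end{theorem}

\begin{proof}
We first prove sufficiency. Since $L^\rho$ has cotype $\bar r\,'$, its identity is $(\bar r\,',1)$-summing, and hence $(q,p)$-summing whenever $1/p-1/q\geq1/\bar r$. Thus, in case (a), both multi-norms are equivalent to $\max_j\Vert x_j\Vert$. In cases (b) and (c), Maurey's theorem and Lemma \ref{dictionary}(i) show that the $(p_1,p_1)$- and $(p_2,p_2)$-multi-norms are equivalent, and we apply \eqref{weights}. Case (d) follows from Proposition \ref{upper}.

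Conversely, suppose that the two multi-norms are equivalent. By Khintchine's inequalities, the spaces $\ell_n^{\,2}$ are uniformly isomorphic to uniformly complemented subspaces of $L^r$. By \eqref{ideal}, the two multi-norms are therefore equivalent on $\ell^{\,2}_n$ and on $\ell^{\,r}_n$, uniformly in $n$. It follows from Lemmas \ref{dictionary}(ii) and \ref{tests} that the two pairs have the same value of $\alpha$ and the same value of $\beta$.

If $\alpha=0$, then (a) holds. Suppose that $\alpha>0$. Then both pairs lie on the curve $\Gamma^-\cup\Gamma^+$, where
\[
\Gamma^-=\{(p,q):p\leq\bar r,\ 1/p-1/q=1/\bar r-\alpha\}\,,\qquad\Gamma^+=\{(p,q):p\geq\bar r,\ q=1/\alpha\}\,.
\]
A point of this curve is determined by $p$, and so $p_1<p_2$.

Suppose that $p_2\leq\bar r$. Then $c_1=c_2$, and one of (b), (c), and (d) holds unless $p_2=r<2$ and $c_1\leq1/2$. In that case, the $(p_1,q_1)$-multi-norm is equivalent to the $(1,1/(1-c_1))$-multi-norm by (b), and we have a contradiction of Corollary \ref{below}.

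It remains to exclude the possibility that $p_2>\bar r$. Assume that this holds, and write $q=q_2=1/\alpha$. The function $\beta$ is constant on $\Gamma^-$. On $\Gamma^+$, it increases with $p$, and does so strictly where it is positive. Hence the common value of $\beta$ is $0$. This means that $r<p_2<2$ and $1/p_2-1/q\geq1/2$. In particular, $1/r-1/q>1/2$, and so (d) allows us to replace $(p_1,q_1)$ by $(r,q)$ if $p_1<r$. We may thus suppose that
\[
r\leq p_1<p_2<2\,,\qquad q_1=q_2=q\,,\qquad1/q\leq1/p_2-1/2\,.
\]

Define $\theta\in(0,1)$ and $w\in(2,\rho)$ by
\[
\frac1q=\theta\Bigl(\frac1{p_1}-\frac12\Bigr)\,,\qquad\frac1w=\frac\theta2+\frac{1-\theta}\rho\,.
\]
Let $X$ be a finite set with any probability measure, and let $u:L^\rho(X)\to L^w(X)$ be the identity map. If $\mu_{p_1,n}(\lambda)\leq1$, then $\Ln{\lambda_j}{w}\leq\Ln{\lambda_j}{2}^\theta$ by H\"older's inequality, and $\sum_j\Ln{\lambda_j}{2}^{\theta q}\leq1$ by \eqref{orlicz}. Thus $\pi_{q,p_1}(u)\leq1$.

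Now take $\lambda_1,\dots,\lambda_n$ to be independent, symmetric, $\{0,\pm1\}$-valued variables on a suitable space $X$, each non-zero with probability $\tau$, where $\tau^{1/2-1/\rho}=n^{1/2-1/p_2}$. Rosenthal's inequality \cite[Theorem 3]{Ro} gives the first of the estimates
\[
\LN{\sum_ja_j\lambda_j}{\rho}\leq C\bigl(\tau^{1/2}|a|_2+\tau^{1/\rho}|a|_\rho\bigr)\leq C\tau^{1/\rho}|a|_{p_2'}\,,
\]
and the second holds because $2<p_2'<\rho$. Since $\Ln{\lambda_j}{w}=\tau^{1/w}$, we obtain
\[
\pi_{q,p_2}(u)\geq n^{1/q}\,\tau^{1/w-1/\rho}/C=n^{\theta(1/p_1-1/p_2)}/C\,.
\]
This is unbounded as $n\to\infty$, contrary to Lemma \ref{dictionary}(ii).
\end{proof}

\subsection{Equivalence with a standard multi-norm}

Standard multi-norms with distinct indices $t$ are never equivalent, because $n$ disjointly supported unit vectors have standard $t$-multi-norm $n^{1/t}$. The next theorem therefore finishes the classification.

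\begin{theorem}\label{class2}
Take $1<r\leq t<\infty$ and $1\leq p\leq q<\infty$. Then the standard $t$-multi-norm and the $(p,q)$-multi-norm based on $L^r$ are equivalent if and only if
\[
p\leq r\qquad\text{and}\qquad\frac1p-\frac1q=\frac1r-\frac1t>\frac12\,.
\]
\end{theorem}

\begin{proof}
The condition forces $r<2$, and it is sufficient by Proposition \ref{upper}.

Suppose that the two multi-norms are equivalent. By \eqref{ideal}, there is a constant $A$ such that $\Vert(Tf_1,\dots,Tf_n)\Vert_n^{[t]}\leq A\Vert f\Vert_n^{[t]}$ for each contraction $T$ on $L^r$ and each tuple $f$. Take $\lambda$ with $\mu_{r,n}(\lambda)\leq1$, and take disjointly supported unit vectors $e_1,\dots,e_n$ in $L^r$. Then $T:g\mapsto\sum_j\langle g,\lambda_j\rangle e_j$ is a contraction, and
\[
\Bigl(\sum_j|\langle f_j,\lambda_j\rangle|^t\Bigr)^{1/t}\leq\Vert(Tf_1,\dots,Tf_n)\Vert_n^{[t]}\leq A\Vert f\Vert_n^{[t]}\,.
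\]
Thus $\kappa_n\leq A$ for each $n$. By Theorem \ref{sharp}, $r<2$ and $1/r-1/t>1/2$. Further, the $(p,q)$-multi-norm is equivalent to the $(r,t)$-multi-norm. Either $(p,q)=(r,t)$, or Theorem \ref{class} applies to these two pairs, and then only (d) is possible. In each case the stated condition holds.
\end{proof}

\section{Orthogonal decompositions}\label{sec:orth}

\subsection{Definitions}

Let $(\norm_n)$ be any multi-norm based on a normed space $E$, and let $E=E_1\oplus\dots\oplus E_k$ be a direct sum decomposition, with projections $P_1,\dots,P_k$. Following \cite[\S7.1]{DP}, we say that the decomposition is \emph{small} if
\[
\Vert P_1y_1+\dots+P_ky_k\Vert\leq\Vert(y_1,\dots,y_k)\Vert_k\qquad(y_1,\dots,y_k\in E)\,.
\]
It is \emph{orthogonal} if, whenever $x_j\in E_j$ for each $j$ and $\{S_1,\dots,S_m\}$ is a partition of $\N_k$, the $m$-tuple with entries $\sum_{j\in S_i}x_j$ has the same multi-norm as $(x_1,\dots,x_k)$.

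\subsection{Orthogonal decompositions are small}

\begin{theorem}\label{small}
The following conditions on a direct sum decomposition $E=E_1\oplus\dots\oplus E_k$ of a multi-normed space are equivalent:

{\rm(a)} the decomposition is small;

{\rm(b)} the decomposition is orthogonal;

{\rm(c)} $\Vert x_1+\dots+x_k\Vert\leq\Vert(x_1,\dots,x_k)\Vert_k$ whenever $x_j\in E_j$ for each $j\in\N_k$.
\end{theorem}

\begin{proof}
The implication (a) $\Rightarrow$ (b) is \cite[Theorem 7.20(ii)]{DP}, and (b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a) For $\zeta\in\T^k$, set $U_\zeta=\sum_j\zeta_jP_j$. The axioms of a multi-norm imply that
\begin{equation}\label{constant}
\Vert(\bar\zeta_1z,\dots,\bar\zeta_kz)\Vert_k=\Vert z\Vert\qquad(z\in E)\,.
\end{equation}
For $x\in E$, we have $P_jx=\int\bar\zeta_jU_\zeta x\dd\zeta$, where $\dd\zeta$ is the Haar probability measure on $\T^k$. By (c) and \eqref{constant},
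\[
\max_\zeta\Vert U_\zeta x\Vert\leq\Vert(P_1x,\dots,P_kx)\Vert_k\leq\int\Vert U_\zeta x\Vert\dd\zeta\,.
\]
Hence the continuous function $\zeta\mapsto\Vert U_\zeta x\Vert$ is constant. Thus each $U_\zeta$ is an isometry, and $\Vert(P_1x,\dots,P_kx)\Vert_k=\Vert x\Vert$.

Take $y_1,\dots,y_k\in E$, and set $y=\sum_jP_jy_j$; we may suppose that $y\neq0$. Let $F$ be the linear span of $\{P_iy_j:i,j\in\N_k\}$. This space is finite-dimensional, contains $y$ and each $y_j$, and is invariant under each $P_i$. A convex function on a finite-dimensional real space is differentiable on a dense set, and so the non-zero points of $F$ that have a unique norming functional in $F'$ are dense in $F$. Let $x$ be such a point, with norming functional $\varphi$.

By the Hahn--Banach theorem, applied to $(F^k,\norm_k)$, there exist $\lambda_1,\dots,\lambda_k\in F'$ with
\begin{equation}\label{HB}
\sum_j\langle P_jx,\lambda_j\rangle=\Vert x\Vert\,,\qquad
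\Bigl|\sum_j\langle z_j,\lambda_j\rangle\Bigr|\leq\Vert(z_1,\dots,z_k)\Vert_k\quad(z_1,\dots,z_k\in F)\,.
\end{equation}
Set $\lambda_\zeta=\sum_j\bar\zeta_j\lambda_j$. By \eqref{constant} and \eqref{HB}, $\Vert\lambda_\zeta\Vert\leq1$. The continuous function $\zeta\mapsto\langle U_\zeta x,\lambda_\zeta\rangle$ therefore has modulus at most $\Vert x\Vert$, and its integral is $\sum_j\langle P_jx,\lambda_j\rangle=\Vert x\Vert$. Thus it is identically equal to $\Vert x\Vert$.

It follows that $\lambda_\zeta\circ U_\zeta$ is a norming functional for $x$, and so it is equal to $\varphi$. Hence
\[
\sum_j\bar\zeta_j\lambda_j=\varphi\circ U_\zeta^{-1}=\sum_j\bar\zeta_j\,(\varphi\circ P_j)\qquad(\zeta\in\T^k)
\]
on $F$, and so $\lambda_j=\varphi\circ P_j$ for each $j$. Now \eqref{HB} gives
\[
\Vert(y_1,\dots,y_k)\Vert_k\geq|\langle y,\varphi\rangle|\geq\Vert x\Vert-\Vert x-y\Vert\,.
\]
Letting $x$ tend to $y$, we obtain (a).
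\end{proof}

\end{document}
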